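# A short proof that the bipolar filtration of topologically slice links does not stabilize

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cha and Powell proved that for all $m\ge 2$ and $n\ge 0$ there are topologically slice $m$-component links that are $n$-bipolar but not $(n+1)$-bipolar. We give a short proof, including the base case. Each example is a single satellite of one fixed knot. The inductive step uses the map $z\mapsto z^4$ and a surjection of free groups. The base case uses the $\tau$-invariant and a lattice of rank six. No covering link has to be identified, and no correction terms or $L^2$-signatures are used.

## 1. Introduction

The bipolar filtration was introduced by Cochran, Harvey and Horn [CHH]. Its definition is recalled in §2. We prove the following.

**Theorem** (Cha–Powell [CP, Theorem 1.1]). *For every $m\ge2$ and $n\ge0$ there is a topologically slice $m$-component link in $S^3$ that is $n$-bipolar but not $(n+1)$-bipolar. For $n\geq 1$ its components can be taken to be unknotted.*

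### Previous proofs

The proof in [CP] has three parts.

1. It develops a theory of $\mathbb Z_{(p)}$-homology bipolarity, with a covering theorem.
2. It iterates a doubling operator on string links. The covering links are identified by a diagrammatic calculation, together with the calculation for Bing doubles in [CLR].
3. It takes the base case from Cochran and Horn [CH]. That result uses the correction term obstruction of [CHH], the full knot Floer complex of a Whitehead double, the rational surgery formula, and an analysis of $\mathrm{spin}^c$ structures.

The theorem also follows from the corresponding result for knots, due to [CH] for $n=0$, [CHH] for $n=1$, and Cha and Kim [CK] for $n\ge2$. That route is harder: [CK] combines amenable $L^2$-signatures with correction terms of infinitely many branched covers. I know of no other proof.

### What is new

The contribution of this paper is a simpler proof. Part 1 is replaced by two elementary lemmas (§2). Part 3 is replaced by a direct argument with $\tau$ (§3).

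The main change is that part 2 disappears (§4). We infect the unlink along the graph of a loop in a twice punctured disk. Homotopy of the loop gives isotopy of its graph, so the curve can be chosen by group theory alone. In each cover we follow just one lift of the curve, and we never need to know how the other lifts are knotted, linked or framed.

Several ideas are borrowed. The strategy of losing one level per branched cover, and of cancelling unwanted terms by positivity, is from [CP]. The companion knot and its bipolarity are from [CH]. Lemma 1(a) is a version of [CHH, Proposition 3.3]. Infection of the unlink along curves deep in the derived series appears in [H], and is studied through iterated covers in [C]. Combining a lattice embedding with a Floer-theoretic inequality is in the spirit of [G]. We do not treat the separate result of [CP] on groups of string links.

### Results used

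Apart from basic topology and Kirby calculus, we use only the following four standard facts.

**(A)** A knot with Alexander polynomial $1$ is topologically slice [FQ, 11.7B].

**(B)** Let $Z$ be a smooth compact negative definite 4-manifold with $\partial Z=S^3$ and $b_1(Z)=0$. Then $H_2(Z)/\text{torsion}$ has a basis with $e_i\cdot e_j=-\delta_{ij}$ [D]. If a knot $C$ bounds a smooth disk in $Z$ of class $\sum s_ie_i$, then [OS, Theorem 1.1]
$$2\tau(C)\le \sum s_i^2-\sum|s_i| .$$
The invariant $\tau$ is additive under connected sum and unchanged by reversing the knot's orientation [OS].

**(C)** The untwisted positive Whitehead double of the right-handed trefoil has $\tau=1$ [L].

**(D)** Suppose a knot bounds the plumbing of an $s$-framed annulus with core $J$ and a $t$-framed unknotted annulus. Then its double branched cover is surgery on $J\# J^r$ with framing $2s$ and on a meridian of $J\#J^r$ with framing $2t$. Here $J^r$ is the reverse of $J$. This is the construction of [AK].

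## 2. Fillings

Manifolds are oriented. They are smooth except where topological sliceness is concerned.

A loop or connected subspace in a space $M$ has **depth $k$** if its fundamental group maps into the derived subgroup $\pi_1(M)^{(k)}$. Continuous maps preserve this property. We will use the following observation twice.

> **(†)** Let $\widetilde M\to M$ be a connected cyclic cover. A subspace of depth $k+1$ in $M$ lifts to $\widetilde M$, and each lift has depth $k$.

Indeed $\pi_1(M)^{(1)}\subset\pi_1(\widetilde M)$, and hence $\pi_1(M)^{(k+1)}\subset\pi_1(\widetilde M)^{(k)}$.

**Definition.** Let $L$ be a link in a closed connected 3-manifold $Y$. A **$k$-negative filling** of $(Y,L)$ consists of

- a compact connected 4-manifold $V$ with $\partial V=Y$,
- a union $\Delta\subset V$ of disjoint properly embedded disks with $\partial\Delta=L$, and
- disjoint closed connected surfaces $S_1,\dots,S_r\subset V-\Delta$, each of self-intersection $-1$ and of depth $k$ in $V-\Delta$,

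such that
$$H_1(V;\mathbb F_2)=0\qquad\text{and}\qquad \dim H_2(V;\mathbb F_2)\le r. \tag{1}$$
A **$k$-positive filling** is defined in the same way, with self-intersection $+1$.

By (1), $H_1(V)$ is finite of odd order and $b_2(V)\le r$. The intersection matrix of the $S_j$ is unimodular, so they form a basis of $H_2(V)/\text{torsion}$. Forgetting some of the disks gives a filling of any sublink.

A link in $S^3$ is **$k$-negative** (or **$k$-positive**) in the sense of [CHH, CP] exactly when it has such a filling with $V$ simply connected. It is **$k$-bipolar** if it is both.

Let $\eta\subset Y-L$ be a framed knot, and let $C\subset S^3$ be a knot with exterior $E$. **Infection by $C$ along $\eta$** replaces the tubular neighbourhood $\nu\eta$ by $E$. The meridian of $C$ is glued to the framing longitude of $\eta$, and the Seifert longitude of $C$ to a meridian of $\eta$. Infection takes homology spheres to homology spheres. If $\eta$ is a $0$-framed unknot in $S^3$, the result is the usual satellite link in $S^3$ with companion $C$.

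**Lemma 1.** *Let $(Y',L')$ be obtained from $(Y,L)$ by infection by $C$ along $\eta$.*

*(a) Suppose that $L\subset S^3$ is slice and that $\eta$ is a $0$-framed unknot of depth $a$ in $S^3-L$. If $C$ is $k$-positive, $k$-negative or topologically slice, then $L'$ is respectively $(a+k)$-positive, $(a+k)$-negative or topologically slice.*

*(b) Let $Y$, $L$ and $\eta$ be arbitrary. If $C$ is $k$-positive and $(Y',L')$ has a $k$-negative filling, then so does $(Y,L)$.*

*Proof.* Take a simply connected filling $W$ of $(S^3,C)$ of the relevant sign, with disk $D$. The disk misses a basis of $H_2(W)$, so it is null-homologous and induces the $0$-framing on $C$. Let $X$ be the exterior of a thin neighbourhood $\nu D=D\times D^2$. Then
$$\partial X=E\cup T,\qquad T=D\times S^1 .$$
The surfaces of the filling have depth $k$ in $X$, and $\pi_1(X)$ is normally generated by a meridian $\mu\subset E\cap T$.

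(a) Identify $(B^4,\nu\eta)$ with $(\nu D,T)$. Slice disks $\Delta\subset B^4$ for $L$ then become disks in $W$ bounded by $L'$. The curve $\mu$ is parallel to $\eta$, so it has depth $a$ in $W-\Delta$. Hence $\pi_1(X)$ maps into $\pi_1(W-\Delta)^{(a)}$, and the surfaces have depth $a+k$ in $W-\Delta$. For topological sliceness, make the same identification with $W=B^4$ and $D$ locally flat.

(b) Let $V'$ be the given filling, and put $V=V'\cup_E(-X)$. On the boundary, this replaces $E$ by a solid torus whose meridian is the Seifert longitude of $C$. So it undoes the infection, and $\partial V=Y$. Keep the disks and surfaces of $V'$, and add the surfaces in $-X$, which have self-intersection $-1$ and depth $k$.

The inclusions of $\mu$ into $E$ and $T$ are homology equivalences. With any coefficients, excision therefore gives
$$H_*(V,V')\cong H_*(X,E)\cong H_*(X,T)\cong H_*(W,\nu D)\cong\widetilde H_*(W).$$
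Now (1) follows from the exact sequence of $(V,V')$. ∎

**Lemma 2.** *Let $L$ be a link in a homology sphere $Y$, and let $d\in\{2,4\}$. Let $\widetilde Y$ be the $d$-fold cyclic cover branched along one component of $L$, and let $\widetilde L$ be the preimage of $L$. If $(Y,L)$ has a $(k+1)$-negative filling, then $(\widetilde Y,\widetilde L)$ has a $k$-negative filling.*

*Proof.* Let $(V,\Delta,S_1,\dots,S_r)$ be the filling, and let $D\subset\Delta$ be the disk bounded by the branch component. Consider the exact sequence
$$H_2(V)\to H_2(V,V-D)\cong\mathbb Z\to H_1(V-D)\to H_1(V)\to0 .$$
The first map vanishes because the $S_j$ miss $D$. So the meridian of $D$ generates an infinite cyclic subgroup of odd index in $H_1(V-D)$, and some homomorphism $H_1(V-D)\to\mathbb Z/d$ sends it to $1$. This defines a $d$-fold cyclic cover $\widetilde V\to V$ branched along $D$, with boundary $\widetilde Y$.

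The preimage $\widetilde\Delta$ of $\Delta$ consists of disjoint disks bounded by $\widetilde L$. By (†), the $S_j$ lift to $dr$ disjoint surfaces of self-intersection $-1$ and depth $k$ in $\widetilde V-\widetilde\Delta$.

It remains to check (1). Triangulate $(V,D)$. For $d=2$, sending a simplex to the sum of its two lifts gives the exact sequence
$$0\to C_*(V,D;\mathbb F_2)\to C_*(\widetilde V,\widetilde D;\mathbb F_2)\to C_*(V,D;\mathbb F_2)\to0 .$$
Since $D$ and its preimage $\widetilde D$ are contractible, it follows that
$$\dim H_i(\widetilde V;\mathbb F_2)\le d\cdot\dim H_i(V;\mathbb F_2)\qquad(i=1,2).$$
The same bound holds for $d=4$, because that cover is a composite of two double covers, each branched along a disk. This gives (1). ∎

## 3. The companion knot

Let $J$ be the Whitehead double in (C). Let $F$ be the plumbing of a $4$-framed annulus with core $J$ and a $(-3)$-framed unknotted annulus. Put $K=\partial F$. This is the knot $K_3$ of [CH].

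**Proposition 3.** *The knot $K$ is topologically slice, $1$-positive and $0$-negative. The pair $(S^3,K)$ has no $1$-negative filling.*

*Proof.* Changing one positive crossing in the clasp unknots $J$. So $J$ bounds an immersed disk in $B^4$ with a single double point, which is positive. Blowing up this point in the two possible ways gives two embedded disks bounded by $J$:

- a null-homologous disk $D_+$ in punctured $\mathbb{CP}^2$;
- a disk $D_-$ in punctured $\overline{\mathbb{CP}}{}^2$ representing twice a generator.

A null-homologous disk can be made disjoint from $\mathbb{CP}^1$ by tubing the sphere along arcs in the disk. Thus $J$ is $0$-positive. It is also topologically slice, by (A).

*$K$ is topologically slice and $1$-positive.* Let $R$ be defined like $K$, with the unknot in place of $J$. The two curves on its Seifert surface that run once over each band are unknots with framings $4-3\pm1$. Compressing the $0$-framed one in $B^4$ shows that $R$ is slice.

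The knot $K$ is obtained from $R$ by infection by $J$ along a circle around the first band. This circle misses the Seifert surface, so it has depth $1$. Apply Lemma 1(a).

*$K$ is $0$-negative.* The framing of $J$ that extends over $D_-$ is $-[D_-]^2=4$, which is the framing given by $F$. So we can cut $F$ along $J$ and cap off with two parallel copies of $D_-$. The result is a disk bounded by $K$. It is null-homologous because the two copies are oppositely oriented. Tubing as above shows that $K$ is $0$-negative.

*There is no $1$-negative filling.* Suppose there is one. By Lemma 2, the double branched cover $\Sigma$ of $K$ bounds a 4-manifold $V$ with $b_1(V)=0$ in which disjoint surfaces $S_1,\dots,S_r$ of self-intersection $-1$ form a basis of $H_2(V;\mathbb Q)$.

By (D) and a slam dunk, $\Sigma$ is surgery on $J\#J^r$ with coefficient
$$8+\tfrac16=9-\tfrac56=[9,2,2,2,2,2],$$
where $[a_1,a_2,\dots]=a_1-1/[a_2,\dots]$. So there is a positive definite cobordism $N$ from $S^3$ to $\Sigma$ made of six 2-handles. They are attached along $J\#J^r$ with framing $9$, followed by a chain of five unknots with framing $2$. Let $v,u_1,\dots,u_5$ be the corresponding basis of $H_2(N)$.

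Put $Z=V\cup_\Sigma(-N)$, so that $\partial Z=S^3$. Since $\Sigma$ is a rational homology sphere, $Z$ is negative definite, with $b_1=0$ and $b_2=r+6$. Write $\langle\ ,\ \rangle$ for minus its intersection form. By (B), $H_2(Z)/\text{torsion}$ is the standard lattice $\mathbb Z^{r+6}$.

The $S_j$ are $r$ of the standard basis vectors, up to sign. Their orthogonal complement is therefore a standard lattice $\mathbb Z^6$, with basis $e_1,\dots,e_6$. It contains the independent vectors $v,u_1,\dots,u_5$. We have $\langle v,v\rangle=9$ and $\langle u_i,u_i\rangle=2$. Consecutive vectors in the list have product $\pm1$, and all other pairs are orthogonal.

The core of the first handle is a disk in $Z$ of class $v=\sum s_ie_i$, bounded by $J\#J^r$. Since $\tau(J\#J^r)=2$, the inequality in (B) gives $\sum|s_i|\le5$. As $\sum s_i^2=9$, after permuting the $e_i$ and changing signs we have
$$v=3e_1\qquad\text{or}\qquad v=2e_1+2e_2+e_3 .$$

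The first case contradicts $\langle v,u_1\rangle=\pm1$.

In the second case, a vector of square $2$ orthogonal to $v$ either equals $\pm(e_1-e_2)$ or lies in the span of $e_4,e_5,e_6$. The vector $e_1-e_2$ has even product with all of these. But each of $u_2,\dots,u_5$ has product $\pm1$ with another of the four. So these four independent vectors all lie in the span of $e_4,e_5,e_6$, which is impossible. ∎

## 4. The links

Let $D^2\subset\mathbb C$ be the unit disk, and write $S^3=\partial(D^2\times D^2)$. A finite set $P\subset\operatorname{int}D^2$ determines the unlink
$$U_P=P\times S^1 .$$
A smooth loop $\gamma\colon S^1\to\operatorname{int}D^2-P$ has a graph
$$\eta_\gamma=\{(\gamma(t),t):t\in S^1\}\subset S^3-U_P,$$
which we frame by the constant vector $1\in\mathbb C$ in the first coordinate.

A homotopy of $\gamma$ in $D^2-P$ gives an isotopy of the framed knot $\eta_\gamma$ in $S^3-U_P$. Contracting $\gamma$ in $D^2$ shows in the same way that $\eta_\gamma$ is a $0$-framed unknot in $S^3$.

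By van Kampen's theorem, the projection $S^3-U_P\to D^2-P$ induces an isomorphism of fundamental groups. So $\eta_\gamma$ has depth $n$ whenever $\gamma$ does.

Our links will be infections of $U_P$ by $K$ along a single curve $\eta_\gamma$. To make the induction work, we allow arbitrary further infections of the same depth.

**Proposition 4.** *For each $n\ge0$ there are a two-point set $P$ and a loop $\gamma$ of depth $n$ in $D^2-P$ with the following property.*

> $(*_n)$ *Let $\Gamma\subset S^3-U_P$ be any framed link that has the framed knot $\eta_\gamma$ as a component, and whose components all have depth $n$ in $S^3-U_P$. Then the infection of $(S^3,U_P)$ by $K$ along all components of $\Gamma$ has no $(n+1)$-negative filling.*

*Proof.* For $n=0$, take any two-point set $P$, and let $\gamma$ be a small circle around a point $p\in P$. Then $U_{\{p\}}\cup\eta_\gamma$ is a Hopf link, so infecting $U_{\{p\}}$ along $\eta_\gamma$ gives $K$.

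Suppose that the infection along $\Gamma$ has a $1$-negative filling. Since $K$ is $1$-positive, Lemma 1(b) lets us undo, one at a time, the infections along all components other than $\eta_\gamma$. Forgetting the other component of $U_P$ then gives a $1$-negative filling of $(S^3,K)$. This contradicts Proposition 3.

Now suppose that $\gamma$ has depth $n$ and $(P,\gamma)$ satisfies $(*_n)$. After an isotopy of the disk, we may assume $P=\{\pm\frac12\}$. Put
$$f(z)=z^4,\qquad P'=\{0,\tfrac1{16}\},\qquad Q=f^{-1}(P')=\{0,\pm\tfrac12,\pm\tfrac i2\}\supset P .$$

*Step 1: choosing the new loop.* The inclusion and the map $f$ induce homomorphisms
$$\pi_1(D^2-P)\xleftarrow{\ \iota\ }\pi_1(D^2-Q)\xrightarrow{\ f_*\ }\pi_1(D^2-P').$$
Let $G$ be the preimage under $f_*$ of the commutator subgroup. A loop $\delta$ lies in $G$ exactly when $f\circ\delta$ has winding number zero about both $0$ and $\frac1{16}$. Equivalently, $\delta$ has winding number zero about $0$, and its winding numbers about $\pm\frac12,\pm\frac i2$ sum to zero.

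Any loop can be moved into $G$ by multiplying it by powers of meridians of $0$ and $\frac i2$. Both meridians lie in $\ker\iota$. So $\iota(G)=\pi_1(D^2-P)$, and therefore
$$\iota(G^{(n)})=\pi_1(D^2-P)^{(n)},\qquad f_*(G^{(n)})\subset\pi_1(D^2-P')^{(n+1)}.$$

A homotopy of $\gamma$ in $D^2-P$ does not affect $(*_n)$. We may thus assume that $\gamma$ avoids $Q$ and represents an element of $G^{(n)}$. Then $\gamma'=f\circ\gamma$ has depth $n+1$ in $D^2-P'$.

*Step 2: $(P',\gamma')$ satisfies $(*_{n+1})$.* Let $\Gamma'$ be a framed link as in $(*_{n+1})$, and let $(Y',L')$ be the infection of $(S^3,U_{P'})$ along $\Gamma'$. The map
$$\Phi\colon S^3\to S^3,\qquad \Phi(z,w)=(z^4,w),$$
is the 4-fold cyclic cover branched along $U_{\{0\}}$, and $\Phi^{-1}(U_{P'})=U_Q$.

Give $\Gamma=\Phi^{-1}(\Gamma')$ the lifted framing. By (†), each component of $\Gamma'$ has four lifts. These have depth $n$ in $S^3-U_Q$, and hence in $S^3-U_P$.

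One lift of $\eta_{\gamma'}$ is $\eta_\gamma$. Its lifted framing is the vector field
$$\frac1{f'(\gamma(t))}=\frac1{4\gamma(t)^3}.$$
Since $\gamma$ has winding number zero about $0$, this is homotopic to the constant framing. So $\Gamma$ is a framed link as in $(*_n)$.

Let $(Y,L)$ be the infection of $(S^3,U_Q)$ along $\Gamma$. Extending $\Phi$ by the identity on each inserted knot exterior exhibits $Y$ as the 4-fold cyclic cover of the homology sphere $Y'$, branched along a component of $L'$. The preimage of $L'$ is $L$.

If $(Y',L')$ had an $(n+2)$-negative filling, then by Lemma 2 the pair $(Y,L)$ would have an $(n+1)$-negative filling. So would the sublink corresponding to $U_P\subset U_Q$. This contradicts $(*_n)$. ∎

**Proof of the Theorem.** Take $P$ and $\gamma$ from Proposition 4. Enlarge $P$ to a set $P_m$ of $m$ points by adding points outside a round subdisk containing $P$ and $\gamma$. Then $\gamma$ still has depth $n$ in $D^2-P_m$. Let $L\subset S^3$ be the infection of the unlink $U_{P_m}$ by $K$ along $\eta_\gamma$.

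By Lemma 1(a) and Proposition 3, $L$ is topologically slice, $(n+1)$-positive and $n$-negative. In particular it is $n$-bipolar.

By $(*_n)$ with $\Gamma=\eta_\gamma$, the sublink of $L$ corresponding to $P$ has no $(n+1)$-negative filling. Hence $L$ is not $(n+1)$-bipolar.

Finally, let $n\ge1$ and $p\in P_m$. Then $\gamma$ is null-homotopic in $D^2-\{p\}$, so $U_{\{p\}}\cup\eta_\gamma$ is an unlink. The corresponding component of $L$ is therefore unknotted. ∎

## References

[AK] S. Akbulut and R. Kirby, *Branched covers of surfaces in 4-manifolds*, Math. Ann. 252 (1980), 111–131.

[C] J. C. Cha, *Link concordance, homology cobordism, and Hirzebruch-type defects from iterated p-covers*, J. Eur. Math. Soc. 12 (2010), 555–610.

[CH] T. D. Cochran and P. D. Horn, *Structure in the bipolar filtration of topologically slice knots*, Algebr. Geom. Topol. 15 (2015), 415–428.

[CHH] T. D. Cochran, S. Harvey and P. Horn, *Filtering smooth concordance classes of topologically slice knots*, Geom. Topol. 17 (2013), 2103–2162.

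[CK] J. C. Cha and M. H. Kim, *The bipolar filtration of topologically slice knots*, Adv. Math. 388 (2021); arXiv:1710.07803.

[CLR] J. C. Cha, C. Livingston and D. Ruberman, *Algebraic and Heegaard–Floer invariants of knots with slice Bing doubles*, Math. Proc. Cambridge Philos. Soc. 144 (2008), 403–410.

[CP] J. C. Cha and M. Powell, *Covering link calculus and the bipolar filtration of topologically slice links*, Geom. Topol. 18 (2014), 1539–1579.

[D] S. K. Donaldson, *The orientation of Yang–Mills moduli spaces and 4-manifold topology*, J. Differential Geom. 26 (1987), 397–428.

[FQ] M. H. Freedman and F. Quinn, *Topology of 4-manifolds*, Princeton University Press, 1990.

[G] J. E. Greene, *L-space surgeries, genus bounds, and the cabling conjecture*, J. Differential Geom. 100 (2015), 491–506.

[H] S. Harvey, *Homology cobordism invariants and the Cochran–Orr–Teichner filtration of the link concordance group*, Geom. Topol. 12 (2008), 387–430.

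[L] C. Livingston, *Computations of the Ozsváth–Szabó knot concordance invariant*, Geom. Topol. 8 (2004), 735–742.

[OS] P. Ozsváth and Z. Szabó, *Knot Floer homology and the four-ball genus*, Geom. Topol. 7 (2003), 615–639.
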